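\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\begin{center}
{\LARGE\bf The number of periodic solutions generated by an arbitrary\\[1mm] planar cycle under nonsmooth periodic perturbations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider a $T$-periodic cycle of a planar autonomous $C^1$ system under a small $T$-periodic perturbation, which may be discontinuous. If the cycle is isolated and a certain degree $d$ is defined and differs from $1$, one $T$-periodic solution is known to appear on each side of the cycle. We prove that at least $|d-1|$ solutions appear on each side, and we replace isolation by a necessary and sufficient condition. This follows from a stronger lower bound, which needs no hypothesis on $d$ and can be arbitrarily large when $d=1$. When the linearized system has two independent $T$-periodic solutions, the bound is a topological invariant of the plane curve traced by the bifurcation function. In that case it holds in every dimension and is optimal for every continuous curve. With three or more independent periodic solutions no such bound exists.
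\end{abstract}

\section{Introduction}

Makarenkov and Nistri \cite{MN} studied the system
\begin{equation}\label{ps}
\dot x=\psi(x)+\e\phi(t,x,\e),
\end{equation}
with $\psi\in C^1(\R^2,\R^2)$ and $\phi$ continuous and $T$-periodic in $t$, near a cycle $x_0$ of least period $T$ of
\begin{equation}\label{np}
\dot x=\psi(x).
\end{equation}
Let $U_0$ be the region bounded by the cycle, let $Y$ be a fundamental matrix of
\begin{equation}\label{ls}
\dot y=A(t)y,\qquad A(t)=\psi'(x_0(t)),
\end{equation}
and put
\begin{equation}\label{F}
\cF(\theta,t)=\int_{t-T}^tY(t)Y^{-1}(\tau)\,\phi(\tau-\theta,x_0(\tau),0)\,d\tau,\qquad F(x_0(\theta))=\cF(\theta,\theta).
\end{equation}
Their main result (\cite{MN}, Theorem 3) assumes that the cycle is hyperbolic, that
\begin{equation}\label{nz}
\cF(\theta,t)\ne0\quad\text{for all }\theta,t,
\end{equation}
and that the Brouwer degree $d=d_B(F,U_0)$ satisfies
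\begin{equation}\label{deg}
d\ne1.
\end{equation}
(In \cite{MN} these conditions are expressed through the coordinates $f_0(\theta)$, $f_1(\theta,t)$ of $\cF(\theta,t)$ in a Floquet basis.) The conclusion is that for small $\e>0$ there are two $T$-periodic solutions of (\ref{ps}) close to the cycle, one inside it and one outside. Makarenkov \cite{M1} obtained the same conclusion from (\ref{nz}) and (\ref{deg}) for every cycle that is isolated among the $T$-periodic trajectories of (\ref{np}). This is the strongest version of the theorem that we know.

Other work on the problem is best sorted by the dimension $k$ of the space of $T$-periodic solutions of (\ref{ls}). Let $z_1,\dots,z_k$ be a basis of the $T$-periodic solutions of $\dot z=-A(t)^*z$. The bifurcation function is
\begin{equation}\label{f}
f(\theta)=\Big(\int_0^T\langle z_i(\tau),\phi(\tau-\theta,x_0(\tau),0)\rangle\,d\tau\Big)_{i=1}^k\in\R^k .
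\end{equation}
For $k=1$ and smooth data, simple zeros of $f$ generate periodic solutions, see Malkin \cite{Mal}, Loud \cite{L} and Melnikov \cite{Mel}. When the multiplier $1$ is algebraically simple, Kamenskii, Makarenkov and Nistri \cite{KMN} showed that a change of sign of $f$ suffices, even for Carath\'eodory perturbations, and Makarenkov \cite{M2} related the degree to the indices of the zeros of $f$ and to the direction in which the solutions leave the cycle. Nondegenerate families of periodic solutions of higher dimension are treated by Rhouma and Chicone \cite{RC} and by Buic\u a, Llibre and Makarenkov \cite{BLM}. If $k=2$ and the cycle does not belong to such a family, the solutions no longer correspond to zeros of $f$. This case has been studied for smooth systems, under conditions on higher derivatives, by Hale and T\'aboas \cite{HT}, Yagasaki \cite{Ya}, and Chillingworth and Sbano \cite{CS}.

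Here we impose no condition on higher derivatives, and $\phi$ may be set-valued. We attach to the outer and inner sides of the cycle numbers $\nu^+$ and $\nu^-$, determined by (\ref{ls}) and by the values of $\phi(\cdot,\cdot,0)$ on the cycle. Call a side \emph{isochronous} if all nearby solutions of (\ref{np}) on that side are $T$-periodic. We prove the following.

\begin{enumerate}
\item On a side $\pm$ that is not isochronous, at least $\nu^\pm$ solutions of period $T$ converge to the cycle. Neither isolation, nor (\ref{nz}), nor (\ref{deg}) is assumed.
\item Under (\ref{nz}) one has $\nu^\pm\ge|d-1|$, and an isochronous side carries no such solutions. So the hypotheses of \cite{MN} and \cite{M1} yield $2|d-1|$ solutions instead of two. If $d\neq 1$ and $T$-periodic trajectories accumulate on a side without filling it, the number of solutions tends to infinity as $\e\to0$.
\item For $k=2$ both numbers equal an invariant $\nu(f)$ of the closed plane curve $f$, which we call its escape number. For a generic curve it is the least number of times one must cross the curve to go from the origin to infinity. It can be arbitrarily large when $d=1$, and the bound $2\nu(f)$ holds for cycles in $\R^n$ as well.
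\item For every continuous closed plane curve $f$ the bound $2\nu(f)$ is the best possible in the class of systems with bifurcation function $f$. For $k\ge3$ no condition on $f$ guarantees even one solution.
\end{enumerate}

For $k=1$ our count is a modest extension of the ideas of \cite{KMN,M2,MN}. The main novelty is the case $k=2$. There a Lyapunov--Schmidt reduction, in which the phase $\theta$ is moved into the perturbation, leads to the equation
\[
f(\theta)=D(r)/\e+o(1),\qquad r\in\R .
\]
Reductions of this type are classical, see \cite{HT,CS}. We know almost nothing about the plane curve $D$, which may for instance spiral infinitely often around the origin. But after division by $\e$, each half of it that is not identically zero runs from the origin to a distant point, and we count the intersections with $f$ that no such path can avoid. The comparison with $|d-1|$ uses the idea behind Nielsen root classes, see \cite{B}. Counting robust zeros of a given map by the components of nonzero degree of a sublevel set is familiar from the theory of well groups \cite{EMP,FK}.

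Section 2 contains the reduction (Theorem \ref{t1}), the result in $\R^n$ (Theorem \ref{t2}) and the main planar result (Theorem \ref{t3}). In Section 3 we compute $\nu(f)$ for generic curves, give examples, and prove optimality.

\section{Main results}

Let $n\ge2$. Our standing assumptions are the following.

\medskip\noindent$(A_0)$ $\psi\in C^1(\R^n,\R^n)$, and $x_0$ is a nonconstant periodic solution of (\ref{np}) of least period $T$.

\smallskip\noindent$(A_1)$ $\phi$ is an upper semicontinuous map on $\R\times\R^n\times[0,1]$, $T$-periodic in $t$, whose values are nonempty compact convex subsets of $\R^n$. For every $\theta$, the set $\phi(t-\theta,x_0(t),0)$ is a single point $g_\theta(t)$ for almost all $t$.

\medskip\noindent We read (\ref{ps}) as a differential inclusion for absolutely continuous $x$. Every continuous single-valued $\phi$ of period $T$ satisfies $(A_1)$. So do dry friction and relay terms, if the cycle spends zero time on their switching set.

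We write $\T=\R/T\mathbb Z$ and $\Gamma=x_0(\T)$. The norms of $\R^n$, $C(\T,\R^n)$ and $L^1(\T,\R^n)$ are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_1$, and $\wind$ is the winding number of a closed plane curve about $0$. Solutions $x_\e$ of period $T$ \emph{converge to the cycle} if $\min_\theta\|x_\e(\cdot-\theta)-x_0\|\to0$ as $\e\to0$. As in \cite{MN}, two solutions are \emph{geometrically distinct} if neither is a time shift of the other. In connection with this notion only, we shall use the condition
\begin{equation}\label{inj}
\theta\mapsto g_\theta\ \text{ is injective from $\T$ to $L^1$.}
\end{equation}
It holds, for example, if $\phi=a(x)+b(t)$ with $a,b$ continuous and $b$ of least period $T$.

In this section $k\le2$, which is automatic in the plane. If $k=2$, let $y_*$ be a $T$-periodic solution of (\ref{ls}) with $|y_*(0)|=1$ and $y_*(0)\perp\dot x_0(0)$. If $k=1$, put $y_*=0$ and let the variable $r$ below take only the value $0$. The space
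\[
E=\{w\in C(\T,\R^n):\ w(0)\perp\dot x_0(0),\ w(0)\perp y_*(0)\}
\]
is a closed complement of the space of $T$-periodic solutions of (\ref{ls}). Put $Qh=(\int_0^T\langle z_i,h\rangle\,dt)_{i=1}^k$, so that $f(\theta)=Qg_\theta$, and fix a linear map $J:\R^k\to C(\T,\R^n)$ with $QJ=I$. By the Fredholm alternative, for $h\in L^1$ the equation $\dot w=Aw+h-JQh$ has a unique solution $w=Kh$ in $E$. The operator $K:L^1\to E$ is bounded, and it is compact on $L^2$.

Let $R(v)=\psi(x_0+v)-\psi(x_0)-Av$, and let $S(\theta,v,\e)$ be the set of measurable selections of $t\mapsto\phi(t-\theta,x_0(t)+v(t),\e)$ on $\T$. If
\begin{equation}\label{rep}
x(t-\theta)=x_0(t)+v(t),\qquad v-ry_*\in E,
\end{equation}
then $x$ solves (\ref{ps}) if and only if
\begin{equation}\label{LS}
v=ry_*+K(R(v)+\e h),\qquad Q(R(v)+\e h)=0\qquad\text{for some }h\in S(\theta,v,\e).
\end{equation}
Since $\psi\in C^1$, the Lipschitz constant of $R$ on the ball $\|v\|\le\rho$ tends to $0$ with $\rho$. Fix $\rho_0>0$ so small that $KR$ has Lipschitz constant at most $1/2$ on $\|v\|\le\rho_0$ and that Lemma \ref{l2} below holds. When (\ref{rep}) holds with $\|v\|\le\rho_0$, we call $(\theta,r)$ the \emph{coordinates} of $x$.

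Choose $r_0>0$ with $4r_0\|y_*\|\le\rho_0$. For $|r|\le r_0$ the contraction principle gives a unique $v_r$ in that ball with $v_r=ry_*+KR(v_r)$. It is continuous in $r$, and $\|v_r\|\le2|r|\,\|y_*\|$. Define
\[
D(r)=-QR(v_r),\qquad G_\e(\theta,r)=f(\theta)-D(r)/\e .
\]
Then $v_0=0$, $D(0)=0$ and
\begin{equation}\label{small}
v_r=ry_*+o(r),\qquad D(r)=o(r).
\end{equation}
By (\ref{LS}) with $\e=0$, the $T$-periodic solutions of (\ref{np}) near the cycle are the time shifts of the functions $x_0+v_r$ with $D(r)=0$. For $k=2$ and $\sigma\in\{+,-\}$, we call the side $\sigma$ \emph{isochronous} if $D(\sigma s)=0$ for all small $s>0$, \emph{isolated} if $D(\sigma s)\ne0$ for all small $s>0$, and \emph{mixed} otherwise.

\begin{theorem}\label{t1}
{\rm(i)} Let $\e_j\to0$, $\e_j>0$, and let $x_j$ be corresponding $T$-periodic solutions of (\ref{ps}) converging to the cycle. For large $j$ they have coordinates $(\theta_j,r_j)$ with $r_j\to0$, and, uniformly in $t$,
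\begin{equation}\label{asy}
x_j(t-\theta_j)=x_0(t)+v_{r_j}(t)+\e_j(Kg_{\theta_j})(t)+o(\e_j),\qquad G_{\e_j}(\theta_j,r_j)\to0 .
\end{equation}
{\rm(ii)} There are $B>0$ and, for each $\delta>0$, a number $\rho(\delta)\in(0,r_0]$ with the following property. Let $0<\e\le\rho(\delta)$. Let $W$ be a bounded open interval of values of $\theta$ if $k=1$, and an open subset of $\T\times(-\rho(\delta),\rho(\delta))$ if $k=2$. If $|G_\e|\ge\delta$ on $\partial W$ and $d_B(G_\e,W)\ne0$, then (\ref{ps}) has a $T$-periodic solution with coordinates in $W$ and with $\|v-v_r\|\le B\e$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{l1}
The map $\theta\mapsto g_\theta$ is continuous from $\T$ to $L^1$. Moreover $\|h-g_\theta\|_1\to0$ as $(v,\e)\to0$, uniformly in $\theta\in\T$ and $h\in S(\theta,v,\e)$.
\end{lemma}

\begin{proof}
Let $\theta_j\to\theta$, $v_j\to0$, $\e_j\to0$ and $h_j\in S(\theta_j,v_j,\e_j)$. The $h_j$ are uniformly bounded, and $(A_1)$ gives $h_j\to g_\theta$ almost everywhere. Hence $h_j\to g_\theta$ in $L^1$. The choice $v_j=0$, $\e_j=0$ proves continuity. It follows that $\|h_j-g_{\theta_j}\|_1\to0$ in general, and compactness of $\T$ gives the uniformity.
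\end{proof}

\begin{lemma}\label{l2}
If $\rho_0$ is small and $0\le\e\le\rho_0$, then the following hold.

{\rm(a)} A $T$-periodic solution has at most one pair of coordinates.

{\rm(b)} Solutions converging to the cycle eventually have coordinates, and $v\to0$ in (\ref{rep}).

{\rm(c)} Let two sequences of solutions $x_j$, $x_j'$, corresponding to the same $\e_j\to0^+$, converge to the cycle, and let $x_j'$ be a time shift of $x_j$. Then $r_j=r_j'$ for large $j$, and under (\ref{inj}) also $\theta_j-\theta_j'\to0$ in $\T$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $\langle\dot x_0(t),\dot x_0(0)\rangle>0$ for $|t|\le\tau$. Suppose that $\|x(\cdot-\theta)-x_0\|\le\rho_0$, and put $\ell(t)=\langle x(t-\theta)-x_0(0),\dot x_0(0)\rangle$. For small $\rho_0$, (\ref{ps}) shows that $\dot x(\cdot-\theta)$ is uniformly close to $\dot x_0$, so $\ell$ is strictly increasing on $[-\tau,\tau]$.

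(a) If $\theta,\theta'$ are two phases of $x$, then $\|x_0(\cdot+\theta-\theta')-x_0\|\le2\rho_0$. As $T$ is the least period, this forces $|\theta-\theta'|\le\tau$ modulo $T$ when $\rho_0$ is small. Since $\ell(0)=\ell(\theta-\theta')=0$, we get $\theta=\theta'$. This determines $v$ and $r=\langle v(0),y_*(0)\rangle$.

(b) For suitable phases the functions $\ell$ converge uniformly to $\langle x_0(t)-x_0(0),\dot x_0(0)\rangle$, which changes sign at $0$. So they have zeros tending to $0$, and we correct the phases by these amounts.

(c) By (a), $x_j$ and $x_j'$ have the same $v=v^j$, hence the same $r$. The function $(\dot v^j-Av^j-R(v^j))/\e_j$ belongs to both $S(\theta_j,v^j,\e_j)$ and $S(\theta_j',v^j,\e_j)$. By Lemma \ref{l1}, $\|g_{\theta_j}-g_{\theta_j'}\|_1\to0$. Under (\ref{inj}) the map $\theta\mapsto g_\theta$ has a uniformly continuous inverse, which gives the claim.
\end{proof}

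\begin{proof}[Proof of Theorem \ref{t1}]
Let $B=1+2\sup\|Kh\|$, the supremum being over all $h\in S(\theta,v,\e)$ with $\theta\in\T$, $\|v\|\le\rho_0$, $\e\in[0,1]$. For $w\in E$ with $\|w\|\le B$ put
\[
\widetilde S(\theta,r,w,\e)=S(\theta,v_r+\e w,\e)+\e^{-1}\big(R(v_r+\e w)-R(v_r)\big).
\]
For $v=v_r+\e w$, system (\ref{LS}) becomes
\begin{equation}\label{LS2}
w=K\tilde h,\qquad G_\e(\theta,r)+Q(\tilde h-g_\theta)=0\qquad\text{for some }\tilde h\in\widetilde S(\theta,r,w,\e).
\end{equation}
By Lemma \ref{l1} and the smallness of the Lipschitz constant of $R$ near $0$,
\begin{equation}\label{unif}
\|\tilde h-g_\theta\|_1\to0\quad\text{as }(r,\e)\to0,\quad\text{uniformly in }\theta,\ \|w\|\le B,\ \tilde h\in\widetilde S(\theta,r,w,\e).
\end{equation}

(i) Coordinates exist by Lemma \ref{l2}(b). Subtracting the equation for $v_r$ from (\ref{LS}) gives $\|v-v_r\|\le\frac12\|v-v_r\|+\e\|Kh\|$. Hence $v=v_r+\e w$ with $w\in E$, $\|w\|\le B$, and (\ref{asy}) follows from (\ref{LS2}) and (\ref{unif}).

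(ii) We use the degree of fields $I-\mathcal K$, where $\mathcal K$ is upper semicontinuous with nonempty compact convex values and relatively compact range \cite{CL,De}. It is invariant under homotopies in this class without zeros on the boundary, it extends the Leray--Schauder degree, and a field of nonzero degree has a zero. For continuous single-valued $\phi$ the Leray--Schauder degree itself is enough.

By (\ref{unif}) we can choose $\rho(\delta)\le\min\{r_0,\rho_0/(2B)\}$ so that $|Q(\tilde h-g_\theta)|<\delta$ and $\|K\tilde h\|<B$ whenever $|r|,\e\le\rho(\delta)$. For $k=2$ identify $\T\times\R$ with the punctured plane, so that $W\subset\R^k$ in both cases. On $\overline W\times\{\|w\|\le B\}\subset\R^k\times E$ consider
\[
H_\lambda(\theta,r,w)=\big\{\big(G_\e(\theta,r)+\lambda Q(\tilde h-g_\theta),\ w-\lambda K\tilde h\big):\ \tilde h\in\widetilde S(\theta,r,w,\e)\big\},\qquad\lambda\in[0,1].
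\]
The sets $S$ are nonempty, convex and uniformly bounded in $L^\infty$. By Mazur's lemma their graph is sequentially closed for the weak topology of $L^2$. Since $K$ and $Q$ are compact on $L^2$, $H_\lambda$ is a homotopy in the above class. Its first component does not vanish over $\partial W$, and its second does not vanish for $\|w\|=B$. So the degree of $H_1$ equals that of $H_0=(G_\e,w)$, which is $d_B(G_\e,W)\ne0$. A zero of $H_1$ solves (\ref{LS2}), and the corresponding $v$ satisfies $\|v\|\le\rho_0$.
\end{proof}

We now define the invariant that governs the case $k=2$. Let $f:\T\to\R^2$ be continuous. An \emph{escape path} is a continuous map $p:[0,\infty)\to\R^2$ with $p(0)=0$ and $|p(s)|\to\infty$ as $s\to\infty$. We write $f-p$ for the map $(\theta,s)\mapsto f(\theta)-p(s)$ and put
\[
V(p,\delta)=\{(\theta,s)\in\T\times[0,\infty):\ |f(\theta)-p(s)|<\delta\}.
\]
A component $W$ of $V(p,\delta)$ that does not meet $\T\times\{0\}$ is a bounded open set with $|f-p|=\delta$ on $\partial W$. We call such a component \emph{essential} if $d_B(f-p,W)\ne0$. There are finitely many of these, because the zero set of $f-p$ is compact. The \emph{escape number} of $f$ is
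\[
\nu(f)=\sup_{\delta>0}\ \min_p\ \#\{\text{essential components of }V(p,\delta)\}\in\{0,1,\dots,\infty\}.
\]
By additivity of the degree, an essential component for one value of $\delta$ contains an essential component for every smaller value. So the supremum is a limit as $\delta\to0$. For the same reason $\nu(f)$ does not depend on the norm used in $\R^2$, and hence not on the basis $z_1,z_2$ in (\ref{f}).

\begin{theorem}\label{t2}
Let $n\ge2$ and $k=2$, and let the side $\sigma$ be not isochronous. Let $N$ be a positive integer with $N\le\nu(f)$; if the side is mixed and $\nu(f)\ge1$, then $N$ may be any positive integer. Then for all small $\e>0$ system (\ref{ps}) has $N$ distinct $T$-periodic solutions $x_{1,\e},\dots,x_{N,\e}$ such that, as $\e\to0$,
\begin{equation}\label{side}
x_{i,\e}(t-\theta_{i,\e})=x_0(t)+r_{i,\e}y_*(t)+o(r_{i,\e}),\qquad r_{i,\e}\to0,\qquad\sigma r_{i,\e}/\e\to+\infty,
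\end{equation}
uniformly in $t$. These solutions do not meet $\Gamma$. Solutions obtained for opposite sides are geometrically distinct, and under (\ref{inj}) all of them are.
\end{theorem}

\begin{proof}
Replacing $y_*$ by $-y_*$ if necessary, assume $\sigma=+$. Put $N_0=\min\{N,\nu(f)\}\ge1$ and $L=\max|f|+1$. Fix $\delta\in(0,1)$ such that $V(p,\delta)$ has at least $N_0$ essential components for every escape path $p$. Let
\[
V_\e=\{(\theta,r)\in\T\times[0,r_0]:\ |G_\e(\theta,r)|<\delta\}.
\]
Suppose that $0\le a<b<\rho(\delta)$ and $D(a)=0\ne D(b)$, and let $\e\le\min\{\rho(\delta),|D(b)|/L\}$. Put $p(s)=D(a+s)/\e$ for $0\le s\le b-a$, and continue $p$ radially to infinity. Then $|f-p|\ge1$ for $s\ge b-a$. Therefore the essential components of $V(p,\delta)$, translated by $a$, are components of $V_\e$ contained in $\T\times(a,b)$. By Theorem \ref{t1}(ii) each of them contains the coordinates of a $T$-periodic solution.

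Let $m\in\mathbb N$. Since the side is not isochronous, we can take $a=0$ and $b<1/m$. If it is mixed, then $(0,1/m)$ contains $N$ disjoint intervals $(a,b)$ of the above kind. In both cases there is $\e_m>0$ such that for $0<\e\le\e_m$ we obtain $N$ solutions whose coordinates lie in $N$ different components of $V_\e$, all contained in $\T\times(0,1/m)$. The solutions are distinct by Lemma \ref{l2}(a). We may assume that $\e_m$ decreases strictly to $0$, and we use the $m$-th construction for $\e_{m+1}<\e\le\e_m$. Since $\|v-v_r\|\le B\e$, the resulting solutions converge to the cycle.

Let $(\theta,r)$ be the coordinates of one of them. By (\ref{asy}), $|G_\e(\theta,r)|\le\delta/2$ for small $\e$. The component of $V_\e$ containing $(\theta,r)$ does not contain $(\theta,0)$, so $|G_\e(\theta,r')|\ge\delta$ for some $r'\in[0,r]$. By (\ref{small}),
\[
\e\delta/2\le|D(r)-D(r')|=o(r).
\]
Together with (\ref{small}) and (\ref{asy}) this proves (\ref{side}). As $y_*(t)$ is never tangent to $\Gamma$, the solutions do not meet $\Gamma$ for small $\e$.

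Suppose that two of the solutions are time shifts of each other along a sequence $\e\to0$. By Lemma \ref{l2}(c) they have the same $r$, so they belong to the same side. Under (\ref{inj}) their phases also satisfy $\theta-\theta'\to0$. Since $|G_\e(\theta,r)|\le\delta/2$ and $f$ is uniformly continuous, the short arc from $(\theta,r)$ to $(\theta',r)$ then lies in $V_\e$. This is impossible, because these points lie in different components.
\end{proof}

\begin{lemma}\label{l3}
If $f:\T\to\R^2\setminus\{0\}$ is continuous, then $\nu(f)\ge|\wind f|$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and assume $m=\wind f\ne0$. Let $\delta=\frac12\min|f|$ and let $p$ be an escape path. Let $s_0$ be the largest $s$ with $|p(s)|=\delta$, and choose $s_1>s_0$ with $|p(s_1)|\ge\max|f|+\delta$. Then $V(p,\delta)$ meets neither $\{s=s_0\}$ nor $\{s=s_1\}$, and $p\ne0$ on $[s_0,s_1]$. Write $f=e^{a}$ on $\R$ and $p=e^{b}$ on $[s_0,s_1]$ with $a,b$ continuous, so that $a(\theta+T)=a(\theta)+2\pi im$. Put
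\[
Z_j(\theta,s)=a(\theta)-b(s)-2\pi ij,\qquad j\in\mathbb Z.
\]
Let $\widetilde V\subset\R\times(s_0,s_1)$ be the set where $|f-p|<\delta$. On it $|1-e^{-Z_0}|<1/2$. Hence $\widetilde V$ is the disjoint union of the open sets $\widetilde V_j=\widetilde V\cap\{|\operatorname{Im}Z_j|<\pi/2\}$, which are bounded because $m\neq0$. The translation $\theta\mapsto\theta+T$ maps $\widetilde V_j$ onto $\widetilde V_{j+m}$. So $\widetilde V_1,\dots,\widetilde V_{|m|}$ project homeomorphically onto disjoint subsets of the cylinder, each a union of components of $V(p,\delta)$. It remains to show that $d_B(f-p,\widetilde V_j)\ne0$.

We have $f-p=p\,\zeta(Z_j)\,Z_j$, where $\zeta(z)=(e^z-1)/z$. The function $\zeta$ has no zeros in the strip $|\operatorname{Im}z|\le\pi/2$. So the factor $p\,\zeta(Z_j)$ has a continuous logarithm on the closure of $\widetilde V_j$, and $d_B(f-p,\widetilde V_j)=d_B(Z_j,\widetilde V_j)$. All zeros of $Z_j$ lie in $\widetilde V_j$, so this is also the degree of $Z_j$ on a long rectangle $(-l,l)\times(s_0,s_1)$. There $\operatorname{Re}Z_j>0$ for $s=s_0$, $\operatorname{Re}Z_j<0$ for $s=s_1$, and $\operatorname{Im}Z_j$ has opposite signs for $\theta=-l$ and $\theta=l$. Hence the degree is $\pm1$.
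\end{proof}

\begin{corollary}\label{c1}
Let $n\ge2$ and $k=2$. If $f$ has no zeros and neither side is isochronous, then for all small $\e>0$ system (\ref{ps}) has at least $2|\wind f|$ solutions of period $T$ that converge to the cycle and do not meet it.
\end{corollary}

For the rest of this section $n=2$. Let $\nn(t)$ be the outer unit normal to $\Gamma$ at $x_0(t)$. We call the exterior of the cycle the side $+$ and $U_0$ the side $-$.

If $k=2$, we take $y_*(0)=\nn(0)$ and put $\nu^+=\nu^-=\nu(f)$. Here $v_r(0)=r\nn(0)$, so for small $r$ the equality $D(r)=0$ means that the solution of (\ref{np}) through $x_0(0)+r\nn(0)$ is $T$-periodic. Thus ``isochronous'' has the meaning given in the Introduction.

If $k=1$, there are no other $T$-periodic trajectories near $\Gamma$, and we call both sides isolated. For a zero $\theta$ of $f$, the function $Kg_\theta$ is a $T$-periodic solution of $\dot y=Ay+g_\theta$, and all such solutions have the same normal component
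\[
\beta(\theta,t)=\langle(Kg_\theta)(t),\nn(t)\rangle .
\]
Let $\Theta^\pm$ be the set of zeros $\theta$ of $f$ with $\pm\beta(\theta,t)>0$ for all $t$. We define $\nu^\pm$ as the supremum of the number of pairwise disjoint closed arcs of $\T$ such that $f$ has opposite nonzero signs at the two ends of each arc and all zeros of $f$ in these arcs belong to $\Theta^\pm$.

\begin{lemma}\label{l4}
Under (\ref{nz}) one has $\nu^\pm\ge|d-1|$. If moreover $k=2$, then $f$ has no zeros and $|\wind f|=|d-1|$.
\end{lemma}

\begin{proof}
Let $\kappa=\pm1$ be the orientation of the cycle. Then $\wind\dot x_0=\kappa$ and $\wind(F\circ x_0)=\kappa d$. So in any continuous $T$-periodic frame whose first vector has winding number $\kappa$, the coordinates of $F(x_0(\theta))$ describe a curve with winding number $\pm(d-1)$. Also, the scalar product of a solution of (\ref{ls}) and a solution of the adjoint system is constant, so
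\begin{equation}\label{zF}
\big(\langle z_i(t),\cF(\theta,t)\rangle\big)_{i=1}^k=f(\theta).
\end{equation}

Let $k=2$. By (\ref{zF}), the coordinates of $F(x_0(\theta))$ in the frame $(\dot x_0(\theta),y_*(\theta))$ are obtained from $f(\theta)$ by a constant invertible matrix. So $f$ has no zeros and $|\wind f|=|d-1|$, and Lemma \ref{l3} applies.

Let $k=1$, and put $M(t)=Y(t)Y^{-1}(t-T)$. The kernel of $I-M(t)$ is spanned by $\dot x_0(t)$, and $M(t)^*z_1(t)=z_1(t)$. Hence $\eta(t)=(I-M(t))\nn(t)$ is nonzero and orthogonal to $z_1(t)$. Since $\langle z_1,\dot x_0\rangle$ is constant, $z_1$ is either always or never orthogonal to $\dot x_0$, and in both cases $\wind z_1=\kappa$. By (\ref{zF}),
\[
F(x_0(\theta))=f(\theta)\frac{z_1(\theta)}{|z_1(\theta)|^2}+b(\theta)\eta(\theta)
\]
with a continuous $b$, and so $|\wind(f,b)|=|d-1|$. If $f(\theta)=0$, variation of constants gives
\[
\cF(\theta,t)=(I-M(t))(Kg_\theta)(t)=\beta(\theta,t)\eta(t).
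\]
Then $b(\theta)=\beta(\theta,\theta)$, and $\beta(\theta,\cdot)$ has no zeros by (\ref{nz}). Therefore $\Theta^\pm=\{f=0,\ \pm b>0\}$. These are disjoint compact sets containing all zeros of $f$.

We may assume $d\ne1$, so that $f\not\equiv0$. Cover $\Theta^+$ by the interiors of finitely many disjoint closed arcs $[\alpha_j,\omega_j]$ that miss $\Theta^-$. Counting the crossings of the curve $(f,b)$ with the half-axis $\{0\}\times(0,\infty)$ gives
\[
|d-1|=\Big|\sum_j\tfrac12\big(\sgn f(\omega_j)-\sgn f(\alpha_j)\big)\Big|\le\nu^+ .
\]
The opposite half-axis gives the bound for $\nu^-$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{t3}
Let $n=2$ and assume $(A_0)$ and $(A_1)$.

{\rm(a)} Let the side $\sigma$ be not isochronous, and let $N\le\nu^\sigma$ be a positive integer. Then for all small $\e>0$ system (\ref{ps}) has $N$ distinct $T$-periodic solutions that lie strictly on the side $\sigma$ for all $t$ and converge to the cycle as $\e\to0$. If the side is mixed and $\nu^\sigma\ge1$, this holds for every $N$. Under (\ref{inj}) the solutions are pairwise geometrically distinct.

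{\rm(b)} Assume (\ref{nz}). Then $\nu^\pm\ge|d-1|$. In particular, if neither side is isochronous, there are at least $2|d-1|$ such solutions, $|d-1|$ inside the cycle and $|d-1|$ outside. On an isochronous side, no sequence of $T$-periodic solutions with $\e_j\to0^+$ converges to the cycle.

{\rm(c)} If $k=1$ and $f$ does not vanish on any interval, the solutions in {\rm(a)} can be chosen so that $x_{i,\e}(t-\theta_i)\to x_0(t)$ uniformly, with distinct phases $\theta_i$ independent of $\e$.
\end{theorem}

\begin{proof}
The curve $\Gamma$ is of class $C^2$. So the signed distance from $x_0(t)+\xi$ to $\Gamma$, taken positive outside, is
\begin{equation}\label{dist}
\langle\xi,\nn(t)\rangle+o(|\xi|)\quad\text{uniformly in }t.
\end{equation}

(a) Let $k=2$. The function $\langle y_*(t),\nn(t)\rangle$ never vanishes and equals $1$ at $t=0$, so it is positive. The claim follows from Theorem \ref{t2} and (\ref{dist}).

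Let $k=1$, and take arcs $I_1,\dots,I_N$ as in the definition of $\nu^\sigma$. Now $G_\e=f$, and its degree on the interior of each arc is $\pm1$. For small $\e$, Theorem \ref{t1}(ii) gives solutions with phases $\theta_{i,\e}\in I_i$ and $\|v\|\le B\e$. They are distinct by Lemma \ref{l2}(a), and geometrically distinct under (\ref{inj}) by Lemma \ref{l2}(c). By (\ref{asy}), $f(\theta_{i,\e})\to0$. So $\theta_{i,\e}$ approaches the compact set $I_i\cap f^{-1}(0)\subset\Theta^\sigma$. Hence there is $c>0$ such that $\sigma\langle(Kg_{\theta_{i,\e}})(t),\nn(t)\rangle\ge c$ for all $t$ and all small $\e$. By (\ref{asy}) and (\ref{dist}) the solutions lie strictly on the side $\sigma$.

(b) The bound is Lemma \ref{l4}. Let the side $\sigma$ be isochronous, so that $k=2$ and $f$ has no zeros. For solutions $x_j$ converging to the cycle, (\ref{asy}) gives $|D(r_j)|\ge\frac12\e_j\min|f|$ for large $j$. Hence $\sigma r_j<0$, and $\e_j=o(r_j)$ by (\ref{small}). Then (\ref{small}), (\ref{asy}) and (\ref{dist}) show that $x_j$ lies strictly on the other side.

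(c) Divide $I_i$ repeatedly at a point of the middle third where $f\ne0$. This gives nested arcs $I_i^m$, shrinking to a point $\theta_i$, with opposite signs of $f$ at their ends. Theorem \ref{t1}(ii) applies to the interiors of $I_1^m,\dots,I_N^m$ for $\e\le\e_m$, and we may assume that $\e_m$ decreases strictly to $0$. In the proof of (a), use these arcs for $\e_{m+1}<\e\le\e_m$.
\end{proof}

\begin{remark}
Under (\ref{nz}) and (\ref{deg}), Theorem \ref{t3} shows that $T$-periodic solutions bifurcate to a given side \emph{if and only if} that side is not isochronous. In \cite{MN} and \cite{M1} both sides are isolated.
\end{remark}

\begin{remark}
In \cite{MN} the convergence is stated with phases independent of $\e$. By compactness of $\T$ our solutions have this property along subsequences, and part (c) gives it without passing to subsequences. It can fail for the full limit $\e\to0$ under the hypotheses of \cite{MN} alone, see Example \ref{e3}.
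\end{remark}

\section{Examples}

We first show that for a generic curve $\nu(f)$ can be read off a picture. Call $f:\T\to\R^2\setminus\{0\}$ \emph{normal} if it is of class $C^2$, $f'\ne0$, and its only multiple points are finitely many transversal double points. The components of $\R^2\setminus f(\T)$ are its \emph{faces}, and two faces are \emph{adjacent} if they border on a common arc of the curve. The \emph{depth} of $f$ is the least number of steps between adjacent faces that lead from the face containing $0$ to the unbounded face.

\begin{proposition}\label{p1}
If $f$ is normal, then $\nu(f)$ equals the depth of $f$.
\end{proposition}

\begin{proof}
There is an escape path for which the number of zeros of $f-p$ equals the depth. Every essential component contains a zero, so $\nu(f)$ is at most the depth.

For the converse let $\mathbf m(\theta)$ be a continuous unit normal to $f$, and put $\Psi(\theta,u)=f(\theta)+u\,\mathbf m(\theta)$. A \emph{foot} of a point $\xi$ is a pair $(\theta,u)$ with $\Psi(\theta,u)=\xi$ and $|u|<\delta$. Near a double point, the signed distances $u,u'$ to the two branches are local coordinates. Fix $\delta<\min|f|$ so small that the following hold.
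\begin{itemize}
\item $\Psi$ is a local diffeomorphism for $|u|<2\delta$.
\item For every $\xi$, each component of $\{\theta:|f(\theta)-\xi|<\delta\}$ is an arc on which $f'$ turns by less than $\pi/2$ and $|f-\xi|^2$ is strictly convex. It therefore contains exactly one foot of $\xi$, at the minimum.
\item The points with more than one preimage under $\Psi$ in $\T\times[-\delta,\delta]$ are those of the disjoint squares $|u|,|u'|\le\delta$ around the double points, and they have exactly two.
\end{itemize}

Let $p$ be an escape path, and let $\Lambda\subset V(p,\delta)$ be the set of $(\theta,s)$ such that $p(s)$ has a foot $(\theta,u)$. By the first property $\Lambda$ is locally the graph of a continuous function of $s$. So each component of $\Lambda$, which we call a \emph{passage}, is given by continuous functions $\theta(s),u(s)$ on a bounded open interval, and $|u(s)|\to\delta$ at both ends. Call the passage a \emph{crossing} if $u$ has different signs near the two ends.

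By the second property, sending $(\theta,s)$ to the foot in the same arc is a continuous retraction of $V(p,\delta)$ onto $\Lambda$ with connected fibres. Hence each component $W$ of $V(p,\delta)$ contains exactly one passage. On $W$, write $f(\theta)-p(s)$ in the frame formed by the unit tangent and the normal at $\theta(s)$. The first coordinate has the sign of $\theta-\theta(s)$, and the second equals $-u(s)$ when $\theta=\theta(s)$. The linear homotopy to $(\theta-\theta(s),-u(s))$ therefore leaves the compact zero set unchanged. So $d_B(f-p,W)$ is $\pm1$ for a crossing and $0$ otherwise. We must show that the number of crossings is at least the depth.

On each passage choose a sign $\mu(s)=\pm1$ that agrees with $\sgn u(s)$ near both ends. Let it switch exactly once on a crossing and be constant on any other passage, and let different crossings switch at different times. Only finitely many passages contain a zero of $u$. So $\mu=\sgn u$ outside a compact subset of $\Lambda$, and hence whenever $|u|$ is close enough to $\delta$.

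Assign a face to each $s$ as follows. If $p(s)$ has no foot, take the face containing it. If it has one foot $(\theta,u)$, then $f(\theta)$ is not a double point, and we take the face that borders the curve at $f(\theta)$ in the direction $\mu\,\mathbf m(\theta)$. If it has two feet, take the face containing the quadrant of the square with signs $(\mu,\mu')$.

Near a closed square the three rules amount to one: take the quadrant given by the signs of $u$ and $u'$, replacing the sign of a coordinate of modulus less than $\delta$ by the corresponding $\mu$. Off the closed squares there is at most one foot, it does not pass through double points, and for $\mu=\sgn u$ the assigned face is the one containing $p(s)$. Since $\mu=\sgn u$ for $|u|$ close to $\delta$, the assigned face is locally constant away from the switching times. At a switching time it changes to an adjacent face. It is the face of $0$ for $s=0$ and the unbounded face for large $s$. So the number of switches is at least the depth.
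\end{proof}

\begin{corollary}\label{c2}
Let $n=k=2$, let neither side be isochronous, and let $f$ be normal. If the origin lies in a bounded face of $f$, then for all small $\e>0$ there are $T$-periodic solutions inside and outside the cycle that converge to it, whatever the value of $d$.
\end{corollary}

In the examples we identify $\R^2$ with $\mathbb C$ and take $T=2\pi$ and $x_0(t)=e^{it}$.

\begin{example}[many solutions with $d=1$]\label{e1}
Let $\chi\in C^1([0,\infty),\mathbb C)$ satisfy $\chi(1)=\chi'(1)=0$ and not vanish identically on any one-sided neighbourhood of $1$. For instance, $\chi(\varrho)=(1-\varrho)e^{-1/(1-\varrho)^2}$ makes $x_0$ an infinitely degenerate attracting limit cycle. For $m\in\mathbb N$ and $\lambda=(m+\frac12)\pi$ consider
\[
\dot x=(i+\chi(|x|))x+\e\Big(x\exp\big(\operatorname{Re}(xe^{-it})+i\lambda\operatorname{Im}(xe^{-it})\big)+e^{-it}\Big).
\]
The linearized system is $\dot y=iy$, so $k=2$. The $2\pi$-periodic trajectories of the unperturbed system near $\Gamma$ are the circles on which $\chi=0$, so neither side is isochronous. With $z_1=e^{it}/2\pi$ and $z_2=ie^{it}/2\pi$ we find
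\[
f(\theta)=\exp(\cos\theta+i\lambda\sin\theta),\qquad g_\theta(t)=f(\theta)e^{it}+e^{i\theta}e^{-it},\qquad\cF(\theta,t)=2\pi e^{it}f(\theta).
\]
Thus (\ref{nz}) and (\ref{inj}) hold, $\wind f=0$, and $d=1$. The theorems of \cite{MN} and \cite{M1} do not apply.

The multiple points of $f$ are the points $f(\theta)=f(-\theta)$ with $\lambda\sin\theta\in\{\pi,\dots,m\pi\}$. They are transversal, since $\sin\theta\cos\theta\ne0$ there, so $f$ is normal. By the argument principle, the winding number of $f$ about a point off the curve is the number of logarithms of that point inside the ellipse $\cos\theta+i\lambda\sin\theta$. It is $0$ at the origin and near infinity, it is at least $m$ on the unit circle, and it changes by $1$ between adjacent faces. So the depth is at least $2m$. The ray with argument $\lambda+\pi/2$ meets the curve for exactly $2m$ values of $\theta$, so $\nu(f)=2m$. By Theorem \ref{t3} there are at least $4m$ pairwise geometrically distinct $2\pi$-periodic solutions for all small $\e>0$, $2m$ on each side of the cycle.
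\end{example}

\begin{example}[exactly $2|d-1|$ solutions]\label{e2}
For integers $q\ge2$ and $m\ne0$ consider
\[
\dot x=\big(i-(|x|-1)^q\big)x+\e x\big(xe^{-it}/|x|\big)^m .
\]
Here $f(\theta)=e^{im\theta}$ and $d=m+1$. The substitution $x=\varrho e^{i(t+\theta)}$ gives $\dot\theta=\e\sin m\theta$ and $\dot\varrho=\varrho(\e\cos m\theta-(\varrho-1)^q)$. For $0<\e<1$ there are therefore exactly $2|m|$ nonzero $2\pi$-periodic solutions, $|m|$ on each of the circles $\varrho=1\pm\e^{1/q}$. Those on the same circle are time shifts of one another, so (\ref{inj}) cannot be omitted from the statement on geometric distinctness.
\end{example}

\begin{example}[the phases need not converge]\label{e3}
Let $a(\theta)=\sgn(\sin\theta)\max\{|\sin\theta|-\sin1,0\}$ and $\gamma(\e)=\frac12\sin(1/\e)$. In the coordinates $x=e^{r+i\vartheta}$ near $\Gamma$ consider
\[
\dot\vartheta=1+\e a(\vartheta-t)+\e^2\sin(\vartheta-t-\gamma(\e)),\qquad\dot r=-r+\e\cos(\vartheta-t).
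\]
The cycle is hyperbolic and $\phi$ is continuous. The tangential and normal components of $\cF(\theta,t)$ are positive multiples of $a(\theta)$ and $\cos\theta$. So (\ref{nz}) holds and $|d-1|=1$. On a $2\pi$-periodic solution near $\Gamma$, the difference $\vartheta-t$ is a constant zero of $a(\theta)+\e\sin(\theta-\gamma(\e))$. The two terms have the same sign wherever $a\ne0$, so the only zeros are $\gamma(\e)$ and $\gamma(\e)+\pi$. No choice among them has a limit as $\e\to0$.
\end{example}

Finally we show that $\nu(f)$ cannot be replaced by a larger number for any curve $f$, and that the restriction $k\le2$ is necessary.

\begin{proposition}\label{p2}
Let $T=2\pi$ and let $f:\T\to\R^k$ be continuous, where either $k=2$ and $\nu(f)<\infty$, or $k\ge3$. There is a system (\ref{ps}) in $\R^k$, with $\psi\in C^\infty$ and $\phi$ continuous and single-valued, that has a cycle isolated among the $2\pi$-periodic trajectories of (\ref{np}) with bifurcation function $f$, and that has the following property. Along a sequence $\e_j\to0^+$, the number of $2\pi$-periodic solutions in a fixed neighbourhood of the cycle is exactly $2\nu(f)$ if $k=2$, and is $0$ if $k\ge3$.
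\end{proposition}

For $k=2$ we need a lemma, proved by the usual Hopf procedure for merging and removing zeros. Put $L=\max|f|+1$, and let $e_1$ be the first coordinate vector.

\begin{lemma}\label{l5}
Let $k=2$ and $0<\delta<1$. There are a continuous path $p:[0,1]\to\{|\xi|\le L\}$ from $0$ to $Le_1$ and a Lipschitz map $G:\T\times[0,1]\to\R^2$ such that $|G-(f-p)|\le3\delta$ and $G$ has at most $\nu(f)$ zeros, all with $0<s<1$.
\end{lemma}

\begin{proof}
Take an escape path for which $V(p,\delta)$ has at most $\nu(f)$ essential components. Stop it when it first reaches the circle $|\xi|=L$, continue along that circle to $Le_1$, and reparametrize by $[0,1]$. This creates no new components. Extend $p$ by $0$ to $[-1,0]$, and let $V\subset\T\times(-1,1)$ be the set where $|f-p|<\delta$. By Sard's theorem there is a smooth map $G$ on $\T\times[-1,1]$ with finitely many zeros and $|G-(f-p)|<\delta/2$. Its zeros with $s>-1$ lie in $V$.

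In each component $W$ of $V$ that contains zeros choose a closed disc $\Delta_W$. If $W$ meets $\{s\le0\}$, choose it in $\{s<0\}$. Since $W$ is a connected surface, we can precompose $G$ with a diffeomorphism compactly supported in $W$ so that all these zeros lie in the interior of $\Delta_W$. We still have $|G|<3\delta/2$ on $V$, and $G$ is unchanged off $V$.

If $W\subset\{s>0\}$, the winding number of $G$ on $\partial\Delta_W$ is $d_B(f-p,W)$. When it is zero, redefine $G$ in $\Delta_W$ as a Lipschitz map into $\{0<|\xi|<3\delta/2\}$ with the same boundary values. Otherwise $W$ is essential, and we redefine $G$ in $\Delta_W$ as the cone over its boundary values, which has one zero. The restriction of $G$ to $0\le s\le1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Use tubular coordinates $(\vartheta,r)\in\T\times\R^{k-1}$ around a circle in $\R^k$, with $x=e^{r+i\vartheta}$ for $k=2$. We define the system for $r$ in a closed ball and extend it by a cut-off. It has the form
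\begin{equation}\label{model}
(\dot\vartheta,\dot r)=e_1-P(r)+\e\Phi(\vartheta-t,r,\e),
\end{equation}
where $P$ is smooth, vanishes only at $r=0$, and $P'(0)=0$. We shall choose $\e_j\downarrow0$ and Lipschitz maps $\Phi_j(\theta,r)$ converging uniformly to $f(\theta)$. Then $\Phi$ is defined as $f$ for $\e=0$, as $\Phi_j$ for $\e=\e_j$, as $\Phi_1$ for $\e\ge\e_1$, and by affine interpolation in $\e$ elsewhere. It is continuous.

In these coordinates the linearization along the cycle $(t,0)$ is $\dot y=0$. So the gradients of the coordinates, divided by $2\pi$, form a basis $z_1,\dots,z_k$, and the bifurcation function is $f$. In the variables $\xi=(\vartheta-t,r)$, system (\ref{model}) becomes $\dot\xi=X(\xi)$, with $X=-P$ for $\e=0$ and $X=X_j:=\e_j\Phi_j-P$ for $\e=\e_j$.

We shall arrange that the supremum norms and the Lipschitz constants of all these fields are less than $1/(2\pi)$. Then every $2\pi$-periodic solution $\xi$ is an equilibrium, by a simple form of Yorke's argument \cite{Yo}. Indeed, $\xi$ is too slow to go around the cylinder, so $\dot\xi$ has mean zero. Hence $\|\dot\xi\|\le\max_{t,t'}|\dot\xi(t)-\dot\xi(t')|\le2\pi\operatorname{Lip}(X)\|\dot\xi\|$, which forces $\dot\xi=0$. In particular the cycle is isolated, and it remains to count the zeros of $X_j$.

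Let $k\ge3$. Take $P(r)=|r|^2e_1$ on $|r|\le1/20$. The projection of a smooth curve to $\R^{k-1}$ has measure zero, so there are smooth curves $\Phi_j(\theta)$ that converge to $f$ and miss the line $\R e_1$. If the $\e_j$ are small enough, the required bounds hold, and $X_j$ has no zeros.

Let $k=2$ and $|r|\le1$. For $j\ge1$ put $\delta_j=2^{-j-4}$, and let $p_j$, $G^j$ be given by Lemma \ref{l5} with $\delta=\delta_j$. Choose a smooth path $q_j:[0,1]\to\R^2\setminus\{0\}$ with $|q_j-p_j|\le\delta_j$ that equals $c_je_1$ near $0$, for some $c_j\in(0,\delta_j]$, and equals $Le_1$ near $1$. Define an even function $P$ by $P(0)=0$ and
\[
P(r)=\e_jq_j(4^jr-1)\qquad\text{for }4^{-j}\le r\le2\cdot4^{-j}.
\]
On $[2\cdot4^{-j-1},4^{-j}]$ let $P$ run along the segment from $\e_{j+1}Le_1$ to $\e_jc_je_1$, by a rescaling of one fixed smooth step function. Let $P$ be constant for $r\ge1/2$. Take the $\e_j$ decreasing so fast that $P$ is $C^\infty$ and flat at $0$ and that $(L+1)\e_{j+1}\le\e_j\min|q_j|$. Then
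\begin{equation}\label{Pj}
|P(r)|\le\e_j\delta_j\quad\text{for }|r|\le4^{-j},\qquad|P(r)|\ge\e_jL\quad\text{for }|r|\ge2\cdot4^{-j}.
\end{equation}
Let $s_j(r)$ be the point of $[0,1]$ nearest to $4^j|r|-1$, and put
\[
\Phi_j(\theta,r)=G^j(\theta,s_j(r))+\e_j^{-1}P\big(\min\{|r|,2\cdot4^{-j}\}\big).
\]
By (\ref{Pj}) and the choice of $q_j$, the second term is within $\delta_j$ of $p_j(s_j(r))$. Hence $|\Phi_j-f|\le4\delta_j$. Moreover $\operatorname{Lip}(X_j)\le2\operatorname{Lip}(P)+4^j\e_j\operatorname{Lip}(G^j)$. Since $q_j$ and $G^j$ were chosen before the $\e_j$, the required bounds hold if the $\e_j$ are small enough.

For $|r|\ge2\cdot4^{-j}$, (\ref{Pj}) gives $|X_j|\ge\e_j(1-4\delta_j)>0$. For $|r|\le2\cdot4^{-j}$ we have $X_j=\e_jG^j(\theta,s_j(r))$. Each zero of $G^j$ has $0<s<1$, so it gives exactly two zeros of $X_j$. Thus there are at most $2\nu(f)$ periodic solutions for $\e=\e_j$, and by Theorem \ref{t3} there are exactly $2\nu(f)$ for large $j$.
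\end{proof}

In particular, the condition in Corollary \ref{c2} is sharp. If the origin lies in the unbounded face of a normal curve $f$, then some system with bifurcation function $f$ has no $T$-periodic solutions near its isolated cycle for a sequence $\e_j\to0^+$.

\end{document}
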